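\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{thm*}{Theorem}
\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem*{rmk}{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\emb}{\hookrightarrow}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\SM}{SM}

\begin{document}

\title{Iterated spreading models and unconditional sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Argyros and Motakis: a spreading
sequence with uniformly convex span can be made to appear for the first
time at any prescribed stage of the iterated spreading models of a
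uniformly convex space with a symmetric basis. The proof is based on the
stability, under unconditional sums, of the class of spaces whose first
stages are totally incomparable with a given space.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the hierarchy that results from applying the
construction of A. Brunel and L. Sucheston \cite{BS} several times in
succession. The spreading models of a Banach space $X$ are called
$1$-iterated. A spreading model of the space generated by a $k$-iterated
one is called a $(k+1)$-iterated spreading model of $X$.

In response to a question of H.P. Rosenthal, B. Beauzamy and B. Maurey
\cite{BM} proved that the second stage can be larger than the first; a
stronger example is found in \cite{AOST}. All stages were separated by
S.A. Argyros and P. Motakis \cite{AM}. Our purpose is to give a simpler
proof of their theorem, which we state as follows.

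\begin{thm*}\label{main}
Let $\{e_n\}_n$ be a non trivial spreading sequence whose closed linear
span $E$ is uniformly convex. For every $k\in\N$ there is a uniformly
convex space $X_k$ with a $1$-symmetric basis such that:
\begin{enumerate}
\item[i.] Some $k$-iterated spreading model of $X_k$ is equivalent to
$\{e_n\}_n$.
\item[ii.] For $i<k$, the space generated by any $i$-iterated spreading
model of $X_k$ is totally incomparable with $E$. In particular, it has no
subspace isomorphic to $E$.
\end{enumerate}
\end{thm*}

We build the spaces in the manner of \cite{AM}, by alternating a
Schreier-Baernstein construction with the symmetrization of W.J. Davis
\cite{Davis}. What changes is the proof of ii. In \cite{AM} the spreading
models of each Davis space are identified. This takes a study of the
vectors with small supremum norm in that space, a structure theorem for
its spreading models, a choice of exponents that makes one part of a
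model absorb the other, and a reduction of arbitrary iterated models to
block ones.

These four steps are not needed here. We never analyze a sequence in the
Davis space. All we use is that the space contains the space $Y$ from
which it is built, and lies in a $Y$-sum of isomorphs of $\ell_r$.
Property ii.\ passes to such sums for general reasons, by an induction on
$k$ (Proposition \ref{sums}). What remains is a statement about block
sequences in Schreier-Baernstein spaces, whose two parts are deduced from
one counting inequality (Lemma \ref{count}).

That inequality adapts the classical argument for Baernstein's space
\cite{Ba}. The passage to a limit of decreasing rearrangements in
Proposition \ref{SB} comes from \cite{BM} and \cite[Section 4]{AM}.
Spreading models of unconditional sums were computed, under additional
hypotheses, in \cite[Section 2.3]{BLMS} and \cite[Section 2]{AA}, and
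Lemma \ref{split} is a general form of the gliding hump argument used
there. No result of these papers is assumed below.

\section{Preliminaries}

All spaces are real, and $V\emb W$ means that $V$ is isomorphic to a
subspace of $W$. Two spaces are \emph{totally incomparable} if no infinite
dimensional space embeds into both. A sequence is \emph{spreading} if it is
isometrically equivalent to all its subsequences. As in \cite{AM}, it is
\emph{non trivial} if it is also linearly independent.

\begin{dfn}
A bounded sequence $\bx=\{x_m\}_m$ in a Banach space $X$ is \emph{good} if
for every $a=(a_1,\ldots,a_l,0,\ldots)\in c_{00}$ the limit
\[
\|a\|_{\bx}=\lim_{m_1<\cdots<m_l,\ m_1\to\infty}
\Big\|\sum_{i=1}^l a_ix_{m_i}\Big\|
\]
exists. The \emph{model space} $\SM(\bx)$ is obtained from
$(c_{00},\|\cdot\|_{\bx})$ by factoring out the vectors of seminorm zero
and completing. Its unit vectors are the \emph{spreading model} of $\bx$.
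\end{dfn}

Every bounded sequence has a good subsequence \cite{BS}, and passing to a
subsequence of a good sequence does not change $\|\cdot\|_{\bx}$.

By a \emph{sequence space} we mean a Banach space in which the unit vectors
form a normalized $1$-unconditional basis. We write $Fx$ for the
restriction of $x$ to $F\subset\N$, and $P_Nx$ when $F=\{1,\ldots,N\}$.
A \emph{block sequence} satisfies $\supp x_m\subset(M_{m-1},M_m]$ for some
integers $0=M_0<M_1<\cdots$; zero terms are allowed. A sequence space has
an \emph{upper $p$-estimate}, respectively a \emph{lower $r$-estimate},
with constant $C$ if
\[
\Big\|\sum x_i\Big\|\leqslant C\Big(\sum\|x_i\|^p\Big)^{1/p},
\quad\text{respectively}\quad
\Big(\sum\|x_i\|^r\Big)^{1/r}\leqslant C\Big\|\sum x_i\Big\|,
\]
for all finite families of disjointly supported vectors. A lower estimate
with $r<\infty$ makes the basis boundedly complete.

If $Y$ is a sequence space and $Z_n$ are Banach spaces, then
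$(\sum Z_n)_Y$ consists of all $x=(x(n))_n\in\prod Z_n$ for which
$\nu(x)=(\|x(n)\|)_n$ belongs to $Y$, with $\|x\|=\|\nu(x)\|_Y$. The
notation $P_N$ is used in these sums too.

Besides the basic material of \cite{LT1}, we use four classical facts.
\begin{enumerate}
\item[(A)] A space isomorphic to a uniformly convex one has some type $p>1$
and some cotype $q<\infty$ \cite{MP}. Hence it does not contain $\ell_r$
for $r>q$ and, if it is a sequence space, it has an upper $p$-estimate and
a lower $q$-estimate.
\item[(B)] A sequence space with an upper $p$-estimate and a lower
$r$-estimate, $1<p\leqslant r<\infty$, has an equivalent uniformly convex
norm in which it is again a sequence space (\cite{FJ}; see
\cite[1.f.7, 1.d.8, 1.f.1]{LT2} and renormalize the basis).
\item[(C)] If $Y$ is uniformly convex and the $Z_n$ have a common modulus
of convexity, then $(\sum Z_n)_Y$ is uniformly convex \cite{Day}.
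\item[(D)] The spreading model of a good sequence that is weakly null, but
not norm null, is an unconditional basis of the model space
\cite[Chapter I]{BL}.
\end{enumerate}

\section{Diagonal Spaces with a Symmetric Basis}

The next result is due to Davis \cite{Davis}, whose construction is based
on \cite{DFJP}; see also \cite[Section 3.b]{LT1}. We include a proof, since
it is short.

\begin{prp}\label{davis}
Let $Y$ be a sequence space and $2<r<\infty$. There are spaces $Z_n$
isomorphic to $\ell_r$ and a sequence space $D$ with a $1$-symmetric basis
such that
\[
Y\emb D\emb\Big(\sum Z_n\Big)_Y.
\]
If $Y$ is uniformly convex, then so is $D$.
\end{prp}

\begin{proof}
Choose disjoint non empty finite sets $A_n\subset\N$ so that the numbers
$t_n=|A_n|^{\frac14-\frac1{2r}}$ satisfy $t_n\geqslant2^nt_{n-1}$ for
$n\geqslant2$. Let $Z_n$ be $\ell_r$ with the equivalent $1$-symmetric norm
\[
\|x\|_{[n]}=\inf\big\{(\|y\|_2^2+\|z\|_r^2)^{1/2}:\ x=t_ny+t_n^{-1}z\big\}.
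\]
Then $\|x\|_{[n]}\leqslant\min\{t_n^{-1}\|x\|_2,\,t_n\|x\|_r\}$. As
$\sum t_n^{-1}<\infty$, we may define $D$ as the completion of $c_{00}$
under $\|x\|_D=\|(\|x\|_{[n]})_n\|_Y$. The unit vectors are a $1$-symmetric
basis of $D$, and $x\mapsto(x,x,\ldots)$ is an isometry into
$(\sum Z_n)_Y$. The $Z_n$ are quotients of the single uniformly convex
space $\ell_2\oplus_2\ell_r$, so they have a common modulus of convexity.
The last assertion thus follows from (C).

Let $v_n=|A_n|^{-\frac14-\frac1{2r}}\chi_{A_n}$, so that $\|v_n\|_2=t_n$
and $\|v_n\|_r=t_n^{-1}$. Then
\[
\|v_m\|_{[n]}\leqslant\min\Big\{\frac{t_m}{t_n},\frac{t_n}{t_m}\Big\},
\qquad
\sum_n\sum_{m\neq n}\|v_m\|_{[n]}\leqslant2\sum_n\frac{n-1}{2^n}=2.
\]
The multiple $f$ of $\chi_{A_n}$ with $f(v_n)=1$ has norm $t_n^{-1}$ as a
functional on $\ell_2$, and norm $t_n$ on $\ell_r$. So $v_n=t_ny+t_n^{-1}z$
implies $1\leqslant\|y\|_2+\|z\|_r$, and
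$\|v_n\|_{[n]}\geqslant1/\sqrt2$. For $a\in c_{00}$ and $x=\sum a_mv_m$ we
obtain
\[
\frac{|a_n|}{\sqrt2}\leqslant\|x\|_{[n]}
\leqslant|a_n|+\|a\|_\infty\sum_{m\neq n}\|v_m\|_{[n]}.
\]
Since $\|\cdot\|_\infty\leqslant\|\cdot\|_Y\leqslant\|\cdot\|_1$, this
gives $\|a\|_Y/\sqrt2\leqslant\|x\|_D\leqslant3\|a\|_Y$. Hence $Y\emb D$.
Finally, multiply the norm of $D$ by a constant to normalize its basis.
\end{proof}

\section{Block Sequences in Schreier-Baernstein Spaces}\label{secSB}

Let $X$ be a sequence space with an upper $p$-estimate and a lower
$r$-estimate, both with constant $C$, where
$1\leqslant p\leqslant r<\infty$. A finite set $F\subset\N$ is a
\emph{Schreier set} if it is empty or $|F|\leqslant\min F$. Following
\cite{AM}, let $Y=SB_r(X)$ be the completion of $c_{00}$ under
\[
\|x\|_Y=\max\Big\{\Big(\sum_j\|F_jx\|_X^r\Big)^{1/r}:\
F_1,\ldots,F_d\text{ disjoint Schreier sets}\Big\}.
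\]
This is a sequence space, and for $x\in c_{00}$ and every Schreier set $F$,
\begin{equation}\label{XY}
\|Fx\|_X\leqslant\|x\|_Y\leqslant C\|x\|_X.
\end{equation}
Subsets of Schreier sets are Schreier sets, so the families that norm
disjointly supported vectors can be restricted to their supports and
merged. Thus $Y$ has a lower $r$-estimate with constant $1$. It has an
upper $p$-estimate as well: apply that of $X$ on each $F_j$, and then the
triangle inequality in $\ell_{r/p}$.

\begin{lem}\label{count}
Let $\|x_m\|_Y\leqslant1$ and $\supp x_m\subset(M_{m-1},M_m]$ for all $m$.
For each $a\in c_{00}$ there are sets $U_m$ with
$|U_m|\leqslant M_{m-1}^2$ such that
\[
\Big\|\sum a_mx_m\Big\|_Y\leqslant\|a\|_r+C\Big\|\sum a_mU_mx_m\Big\|_X.
\]
\end{lem}

\begin{proof}
Take disjoint non empty Schreier sets $F_j$ that norm $\sum a_mx_m$. Let
$U_m$ be the union of those with $\min F_j\leqslant M_{m-1}$. There are at
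most $M_{m-1}$ of them, each with at most $M_{m-1}$ elements.

The set $F_j$ can meet the support of $z_m=x_m-U_mx_m$ only if
$M_{m-1}<\min F_j\leqslant M_m$, hence for at most one $m$. Therefore
\[
\sum_j\Big\|F_j\sum_m a_mz_m\Big\|_X^r
=\sum_m|a_m|^r\sum_j\|F_jz_m\|_X^r\leqslant\|a\|_r^r.
\]
The triangle inequality and \eqref{XY} complete the proof.
\end{proof}

\begin{prp}\label{SB}
The space $Y=SB_r(X)$ has the following properties.
\begin{enumerate}
\item[i.] Every infinite dimensional subspace of $Y$ contains $\ell_r$.
\item[ii.] If the basis of $X$ is $1$-symmetric, then
$\SM(\bx)\emb X\oplus\ell_r$ for every good block sequence $\bx$ in $Y$.
\end{enumerate}
\end{prp}

\begin{proof}
i. It suffices to consider block subspaces. A sum of $N$ normalized blocks
has norm at least $N^{1/r}$ and supremum norm at most $1$. So every block
subspace contains a normalized block sequence with
$M_{m-1}^2\|x_m\|_\infty\leqslant2^{-m}$. In Lemma \ref{count} we then have
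$\|U_mx_m\|_X\leqslant2^{-m}$, and hence
$\|a\|_r\leqslant\|\sum a_mx_m\|_Y\leqslant(1+C)\|a\|_r$.

ii. We may assume that $\|x_m\|_Y\leqslant1$ and that
$c=\lim\|x_m\|_Y>0$, since otherwise $\SM(\bx)=\{0\}$. Let $x_m^*$ be the
decreasing rearrangement of $|x_m|$. Pass to a subsequence so that $x_m^*$
converges coordinatewise to some $u$, and then to a further one so that
\begin{equation}\label{fast}
\|P_{M_{m-1}^2}(x_m^*-u)\|_1\leqslant2^{-m}\quad\text{for all }m.
\end{equation}

Fix $N$ and $l$. When $m_1$ is large, the $N$ largest coordinates of each
of $x_{m_1},\ldots,x_{m_l}$ together occupy a Schreier set. By \eqref{XY}
and symmetry, $\|\sum_{i\leqslant l}a_iv_i\|_X\leqslant\|a\|_{\bx}$, where
the $v_i$ are disjointly supported copies of $P_Nu$. In particular
$\|P_Nu\|_X\leqslant1$ for all $N$, so $u\in X$. Let $u_1,u_2,\ldots$ be
disjointly supported copies of $u$. Letting $N\to\infty$, and using also
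the lower $r$-estimate of $Y$, we get
\[
\max\Big\{\Big\|\sum a_iu_i\Big\|_X,\ c\|a\|_r\Big\}\leqslant\|a\|_{\bx}.
\]

For the reverse estimate, apply Lemma \ref{count}. The vectors $U_mx_m$ are
disjointly supported and $(U_mx_m)^*\leqslant P_{M_{m-1}^2}x_m^*$
coordinatewise. By symmetry and \eqref{fast},
$\|\sum a_mU_mx_m\|_X\leqslant\|\sum a_mu_m\|_X+\|a\|_\infty$. Hence
\[
\Big\|\sum a_mx_m\Big\|_Y\leqslant C\Big\|\sum a_mu_m\Big\|_X+(1+C)\|a\|_r.
\]
The right side is unchanged when the coefficients are spread out, so it
also bounds $\|a\|_{\bx}$. Thus $a\mapsto(\sum a_iu_i,\,a)$ extends to the
required embedding.
\end{proof}

\section{Spreading Models of Unconditional Sums}

We first show that a model space of a sum embeds into the sum of model
spaces of the summands, together with one model space of the outer space.

\begin{lem}\label{split}
Let $Y$ be a sequence space with a boundedly complete basis, and let $\bx$
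be a good sequence in $(\sum Z_n)_Y$. There are model spaces $G_n$ of $Z_n$
and a good block sequence $\bw$ in $Y$ such that
\[
\SM(\bx)\emb\Big(\sum G_n\Big)_Y\oplus\SM(\bw).
\]
\end{lem}

\begin{proof}
By diagonalization, we may assume that $\{x_m(n)\}_m$ is good for each $n$.
Let $G_n$ be its model space and $b_n=\lim_m\|x_m(n)\|$. By bounded
completeness, $b=(b_n)_n\in Y$. For $a\in c_{00}$, let $Ta$ be the sequence
whose $n$-th term is the image of $a$ in $G_n$. This term has norm at most
$\|a\|_1b_n$, so $Ta\in(\sum G_n)_Y$.

Choose inductively a subsequence and integers $0=M_0<M_1<\cdots$ with
\[
\|P_{M_{m-1}}(\nu(x_m)-b)\|_Y<1/m,\qquad\|x_m-P_{M_m}x_m\|<1/m.
\]
Set $h_m=P_{M_{m-1}}x_m$, $z_m=P_{M_m}x_m-h_m$ and $w_m=\nu(z_m)$. Then
$\nu(h_m)\to b$ in $Y$ and $x_m-h_m-z_m\to0$. After passing to a
subsequence once more, the block sequence $\bw=\{w_m\}_m$ is good.

Fix $a\in c_{00}$, and let $m_1<m_2<\cdots$ with $m_1\to\infty$. The $z_m$
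are disjointly supported, so
\[
\Big\|\sum a_iz_{m_i}\Big\|=\Big\|\sum a_iw_{m_i}\Big\|_Y
\longrightarrow\|a\|_{\bw}.
\]
For each fixed $N$ we eventually have $P_Nh_m=P_Nx_m$. Hence
\begin{gather*}
\lim\Big\|P_N\sum a_ih_{m_i}\Big\|=\lim\Big\|P_N\sum a_ix_{m_i}\Big\|
=\|P_NTa\|\leqslant\|a\|_{\bx},\\
\limsup\Big\|(I-P_N)\sum a_ih_{m_i}\Big\|\leqslant\|a\|_1\|b-P_Nb\|_Y.
\end{gather*}
Letting $N\to\infty$ shows that
$\|\sum a_ih_{m_i}\|\to\|Ta\|\leqslant\|a\|_{\bx}$. By the triangle
inequality, $\big|\|a\|_{\bx}-\|a\|_{\bw}\big|\leqslant\|Ta\|$, and so
\[
\|a\|_{\bx}\leqslant\|Ta\|+\|a\|_{\bw}\leqslant3\|a\|_{\bx}.\qedhere
\]
\end{proof}

From now on an infinite dimensional Banach space $E$ is fixed.

\begin{dfn}
Let $\A_0$ be the class of all Banach spaces. A space belongs to $\A_{k+1}$
if it is totally incomparable with $E$ and all its model spaces belong to
$\A_k$.
\end{dfn}

If $X\in\A_k$ and $i<k$, then each $i$-iterated spreading model of $X$
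generates a member of $\A_{k-i}$. So part ii.\ of Theorem \ref{main} will
follow from $X_k\in\A_k$.

\begin{lem}\label{easy}
The classes $\A_k$ decrease with $k$ and contain $\mathbb{R}$. Each is
closed under isomorphic embeddings and finite direct sums.
\end{lem}

\begin{proof}
Each assertion follows by induction on $k$, the first one directly. The
model spaces of $\mathbb{R}$ have dimension at most one. If $V\emb W$, then
every model space of $V$ is isomorphic to one of $W$. A model space of
$V\oplus W$ embeds into the direct sum of a model space of $V$ and one of
$W$: pass to a subsequence in which both coordinates are good. Finally,
$V\oplus W$ is totally incomparable with $E$ whenever $V$ and $W$ are,
because a sum of two strictly singular operators is strictly singular.
\end{proof}

\begin{prp}\label{sums}
Let $k\geqslant0$ and let $Y$ be a sequence space with a boundedly complete
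basis, totally incomparable with $E$. Assume that $\SM(\bw)\in\A_k$ for
every good block sequence $\bw$ in $Y$. If $Z_n\in\A_{k+1}$ for all $n$,
then $Z=(\sum Z_n)_Y\in\A_{k+1}$.
\end{prp}

\begin{proof}
Suppose that an infinite dimensional subspace $W$ of $Z$ embeds into $E$.
By Lemma \ref{easy}, $Z_1\oplus\cdots\oplus Z_N$ is totally incomparable
with $E$, so no $P_N$ is an isomorphism on $W$. Hence there are norm one
vectors $x_m\in W$ with $\|P_mx_m\|\to0$. By small perturbations, a
subsequence is equivalent to a sequence $\{z_m\}_m$ of non zero vectors of
$Z$ with successive finite supports, and therefore to $\{\nu(z_m)\}_m$ in
$Y$. This contradicts the assumption on $Y$. Thus $Z$ is totally
incomparable with $E$, which is all that is claimed when $k=0$.

Let $k\geqslant1$ and assume the proposition for $k-1$. By Lemma
\ref{split}, any model space of $Z$ embeds into
$(\sum G_n)_Y\oplus\SM(\bw)$, where $\SM(\bw)$ and all the $G_n$ belong to
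$\A_k$. Since $\A_k\subset\A_{k-1}$, the inductive assumption gives
$(\sum G_n)_Y\in\A_k$. Now apply Lemma \ref{easy}.
\end{proof}

\begin{cor}\label{lr}
If $1\leqslant r<\infty$ and $\ell_r$ does not embed into $E$, then
$\ell_r\in\A_k$ for all $k$.
\end{cor}

\begin{proof}
Every infinite dimensional subspace of $\ell_r$ contains $\ell_r$, so
$\ell_r$ is totally incomparable with $E$. The model space of a good block
sequence in $\ell_r$ is $\ell_r$ or $\{0\}$. By Proposition \ref{sums} with
$Y=\ell_r$ and $Z_n=\mathbb{R}$, if $\ell_r\in\A_k$ then
$\ell_r\in\A_{k+1}$.
\end{proof}

\section{The Main Result}

Let $\{e_n\}_n$ and $E$ be as in Theorem \ref{main}. Since $E$ is
reflexive, there is a subsequence $\{e_{n_m}\}_m$ converging weakly to some
$e$ and such that $\bd=\{e_{n_m}-e\}_m$ is good. The sequence $\bd$ is not
norm null, because $\|e_n-e_m\|=\|e_1-e_2\|>0$ for $n\neq m$. By (D), the
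unit vectors are an unconditional spreading basis of $\SM(\bd)$. This space
is uniformly convex, being finitely representable in $E$. Taking the
maximum of its norm over all changes of signs and rescaling, we obtain a
sequence space $X_0$ with a spreading basis and a norm equivalent to
$\|\cdot\|_{\bd}$.

The vectors $\sum a_ie_{n_{m_i}}$ have norm $\|\sum a_ie_i\|$ and tend
weakly to $(\sum a_i)e$ as $m_1\to\infty$. Hence
$\|e\|\,|\sum a_i|\leqslant\|\sum a_ie_i\|$, and the triangle inequality
gives
\begin{equation}\label{E}
\Big\|\sum a_ie_i\Big\|\leqslant\|e\|\,\Big|\sum a_i\Big|+\|a\|_{\bd}
\leqslant3\Big\|\sum a_ie_i\Big\|.
\end{equation}

\subsection{The Inductive Construction}

Suppose that $X_k\in\A_k$ is a sequence space, isomorphic to a uniformly
convex space, whose basis is spreading if $k=0$ and $1$-symmetric if
$k\geqslant1$. This holds for $X_0$. By (A), there are $1<p<2<r<\infty$
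such that $X_k$ has an upper $p$-estimate and a lower $r$-estimate, and
$\ell_r$ does not embed into $E$. Put $Y_k=SB_r(X_k)$.

By Proposition \ref{SB}\,i., $Y_k$ is totally incomparable with $E$. The
model spaces of its good block sequences belong to $\A_k$. For $k=0$ there
is nothing to prove. For $k\geqslant1$ they embed into $X_k\oplus\ell_r$ by
Proposition \ref{SB}\,ii., and this space is in $\A_k$ by Corollary
\ref{lr} and Lemma \ref{easy}. Since also $\ell_r\in\A_{k+1}$, Proposition
\ref{sums} shows that every $Y_k$-sum of isomorphs of $\ell_r$ belongs to
$\A_{k+1}$.

By (B), we may renorm $Y_k$ to be uniformly convex, which changes these
sums only up to isomorphism. Proposition \ref{davis} then gives a uniformly
convex sequence space $X_{k+1}$ with a $1$-symmetric basis such that
\[
Y_k\emb X_{k+1}\emb\Big(\sum Z_n\Big)_{Y_k}\in\A_{k+1}.
\]
Thus $X_{k+1}\in\A_{k+1}$, and the construction continues.

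\begin{proof}[Proof of Theorem \ref{main}]
Part ii.\ holds because $X_k\in\A_k$. For i., we show by induction on
$k\geqslant1$ that every space $W$ with $X_k\emb W$ has a $k$-iterated
spreading model equivalent to $\{e_n\}_n$.

Such a $W$ contains a good sequence $\by=\{y_m\}_m$ equivalent to a
subsequence of the basis of $Y_{k-1}$. By \eqref{XY} and the spreading
property of the basis of $X_{k-1}$, the norms $\|\cdot\|_{\by}$ and
$\|\cdot\|_{X_{k-1}}$ are equivalent. If $k\geqslant2$, apply the inductive
assumption to $\SM(\by)$. If $k=1$, take a good subsequence $\bx$ of the
seminormalized sequence $\{\|e\|y_1+y_{m+1}\}_m$. As $\by$ is
unconditional, $\|a\|_{\bx}$ is equivalent to
$\|e\|\,|\sum a_i|+\|a\|_{X_0}$. By \eqref{E}, the spreading model of $\bx$
is equivalent to $\{e_n\}_n$.
\end{proof}

It also follows, as in \cite{AM}, that the first $k$ stages of $X_k$
increase strictly. They increase because a spreading sequence is its own
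spreading model. If stages $i$ and $i+1$ agreed up to equivalence for some
$i<k$, then so would all later stages, contrary to the theorem.

\begin{rmk}
The cases $E=\ell_1$ and $E=c_0$ are left open in \cite{AM}. The proof
above covers $\ell_1$ if uniform convexity is dropped from the conclusion.
Take $X_0=\ell_1$, $e=0$ and $p=1$, and omit the renorming. To continue the
induction, we only need the space $D$ built from $Y=SB_r(X_k)$ to have a
lower estimate. Restricting a decomposition $t_ny+t_n^{-1}z$ to disjoint
sets and using the triangle inequality in $\ell_{r/2}$, we see that each
$Z_n$ has a lower $r$-estimate with constant $1$. For $s>r$ the space $Y$
is $s$-concave \cite[1.f.7]{LT2}. So there is $c>0$ such that, for
disjointly supported $x_i$,
\[
\Big\|\sum_i x_i\Big\|_D\geqslant
\Big\|\Big(\big(\textstyle\sum_i\|x_i\|_{[n]}^s\big)^{1/s}\Big)_n\Big\|_Y
\geqslant c\Big(\displaystyle\sum_i\|x_i\|_D^s\Big)^{1/s}.
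\]
The argument does not apply to $c_0$, which has no lower estimate.
\end{rmk}

\end{document}
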